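\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tb}{\overline{T}}
\newcommand{\Tom}{T_{\omega}}
\newcommand{\Pom}{P_{\omega}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Base}{\mathit{Base}}
\newcommand{\SRD}{\mathit{SRD}}
\newcommand{\Bool}{\mathit{Bool}}
\newcommand{\nax}{\mathbf{M}}
\newcommand{\nb}{\nabla}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\bv}{{\textstyle\bigvee}}
\newcommand{\ineq}{\preccurlyeq}
\newcommand{\der}{\sqsubseteq}
\newcommand{\nder}{\not\sqsubseteq}
\newcommand{\lift}[1]{\mathrel{\Tb{#1}}}
\newcommand{\cv}[1]{{#1}^{\smile}}
\newcommand{\cmp}{\mathbin{;}}
\newcommand{\bbX}{\mathbb{X}}
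\newcommand{\bbS}{\mathbb{S}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short completeness proof for the cover modality]
{A short completeness proof for the coalgebraic cover modality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the derivation system of Kupke, Kurz and Venema for Moss'
finitary coalgebraic logic, and give a short, self-contained proof that it
is sound and complete for every standard set functor that preserves weak
pullbacks.

Completeness is proved by building a finite countermodel whose states are
formulas. The successor object of a state is found by reading the modal
rules backwards, in three steps, while the right-hand side of an
underivable inequality is kept fixed. The argument needs no one-step
completeness theorem, no stratification, and no principle relating the
modality to negation. It also applies to consequence from finitely many
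global assumptions, and to the negation-free fragment.
\end{abstract}

\maketitle

\section{Introduction}

A coalgebra for a set functor $T$ is a map $\xi\colon X\to TX$. By varying
$T$ one obtains streams, Kripke frames, Markov chains and many other kinds
of transition system~\cite{Rutten}, and coalgebraic logic looks for
languages and calculi that handle all of these at once. The first such
language is due to Moss~\cite{Moss}. It has a single modality $\nb$, which
is applied to a $T$-structure of formulas. For the power set functor this
is the \emph{cover modality}
\[
\nb\alpha\;\equiv\;\Box\bv\alpha\wedge\bw\{\Diamond a\mid a\in\alpha\}.
\]
We are concerned with the finitary form of the language, which comes from
Venema~\cite{Venema}.

Building on axiomatizations of the power set case~\cite{PV,BPV08}, Kupke,
Kurz \& Venema~\cite{KKV08,KKV} proved that a system $\nax$, consisting of
propositional logic and three modal rules, derives exactly the valid
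inequalities. Their proof has two parts. The first is a completeness
theorem for an auxiliary \emph{one-step} calculus. It rests on showing that
the formulas $\nb\gamma$, with $\gamma$ a $T$-structure of atoms of a
finite Boolean algebra, are pairwise disjoint, have join $\top$, and
join-generate the algebra of depth-one formulas. The second part passes to
the full logic by Pattinson's stratification method~\cite{Pattinson}, using
a functor on Boolean algebras that is defined through a category of
presentations.

The simplest proof of this theorem known to us is that of Bergfeld \&
Venema~\cite{Bergfeld,BV}. They replace the second part by the construction
of a finite model for each consistent formula, a method developed by
Schr\"oder~\cite{Schroeder} for logics of predicate liftings. Their
construction is based on the one-step completeness theorem, so the first
part remains.

In this paper we do without both parts. Write $a\der b$ if the inequality
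$a\ineq b$ is derivable. As in~\cite{BV}, we build a finite model, and our
states are the consistent complete descriptions $s$ over a finite set of
formulas. The problem is to find a successor object for $s$. We collect the
modal formulas that $s$ affirms in a conjunction and those that it denies
in a disjunction $d$. The conjunction does not entail $d$. Each modal rule,
read backwards, replaces the left-hand side of this underivable inequality
by another one:
\[
\bw\{\nb\alpha\mid\alpha\in A\}\nder d
\;\overset{(\nb2)}{\Longrightarrow}\;
\nb(T\bw)\Phi\nder d
\;\overset{(\nb1)}{\Longrightarrow}\;
\nb(T\bv)\Psi\nder d
\;\overset{(\nb3)}{\Longrightarrow}\;
\nb\gamma\nder d.
\]
Here $\gamma$ is a $T$-structure of states, and it is the successor object
we want. It satisfies the affirmed formulas by construction. If it
satisfied a denied one, then monotonicity would give $\nb\gamma\der d$.
The saving comes from leaving $d$ untouched: we never have to derive that
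two modal formulas exclude each other, or to analyse a negated $\nb$.
Moreover, since states are formulas, $\nb\gamma$ belongs to the language
itself, and no auxiliary calculus is needed.

\subsection*{Overview}
Section~\ref{s:prelim} proves the facts about relation lifting that we use.
Sections~\ref{s:logic} and~\ref{s:system} recall the logic and the system
$\nax$, and state the theorem. Its proof is in Section~\ref{s:proof}, the
new step being Lemma~\ref{l:exist}. Section~\ref{s:concl} discusses
related work. Apart from elementary properties of finite Boolean algebras,
the proof of the theorem assumes no result from the literature.

\section{Preliminaries}\label{s:prelim}

In this section we set up notation and collect what we need about the
functor. All of this material is well known.

\subsection{Sets and functors}
The power set and the finite power set of $X$ are $PX$ and $\Pom X$. We
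write $\cv{R}$ for the converse of a relation, $R\cmp Q$ for composition
from left to right, and $\Delta_X$ for the diagonal of $X$. Functions are
identified with their graphs.

Throughout, $T$ is a set functor that \emph{preserves weak pullbacks} and
is \emph{standard}. The latter means that $T$ sends each inclusion map
$Y\subseteq X$ to an inclusion map $TY\subseteq TX$. Consequently,
restricting a function $f$ merely restricts $Tf$, and we use the same name
for both. We put
$\Tom X:=\bigcup\{TY\mid Y\in\Pom X\}$.

\subsection{Relation lifting}

\begin{defi}
The \emph{lifting} of a relation $R\subseteq X\times X'$ with projections
$\pi_1,\pi_2$ is
\[
\Tb R:=\{((T\pi_1)\rho,(T\pi_2)\rho)\mid\rho\in TR\}
\;\subseteq\;TX\times TX'.
\]
\end{defi}

By standardness, $\Tb R$ does not depend on the choice of $X$ and $X'$. The
main item of the next proposition, part~(2), goes back to Barr~\cite{Barr}
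and Trnkov\'a~\cite{Trnkova}.

\begin{prop}\label{p:lift}
For all composable relations $R,Q$, functions $f$ and sets $Y,Y'$:
\begin{enumerate}
\item $\Tb$ is monotone, $\Tb(\cv{R})=\cv{(\Tb R)}$, and $\Tb f=Tf$;
\item $\Tb(R\cmp Q)=\Tb R\cmp\Tb Q$;
\item $\Tb(R\cap(Y\times Y'))=\Tb R\cap(TY\times TY')$;
\item if $\alpha\lift{\in}\Phi$ and $\Phi\in TPY$, then $\alpha\in TY$.
\end{enumerate}
In {\rm(4)}, $\in$ is membership between $X$ and $PX$, for any
$X\supseteq Y$.
\end{prop}

\begin{proof}
(1) Apply $T$ to an inclusion of relations, to the bijection
$R\to\cv{R}$, and to the bijection from the graph of $f$ to its domain,
respectively.

(2) Let $W:=\{(x,y,z)\mid xRy\text{ and }yQz\}$, with outer projections
$p_1,p_3$, and let $V:=\{((Tp_1)w,(Tp_3)w)\mid w\in TW\}$. The set $W$ is
the pullback of $\pi_2$ on $R$ and $\pi_1$ on $Q$. As $T$ preserves weak
pullbacks, $V=\Tb R\cmp\Tb Q$. The surjection
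$\langle p_1,p_3\rangle\colon W\to R\cmp Q$ has a section, so its image
under $T$ is surjective. Hence also $V=\Tb(R\cmp Q)$.

(3) We have $R\cap(Y\times Y')=\Delta_Y\cmp R\cmp\Delta_{Y'}$. Now use (2),
and note that $\Tb\Delta_Y=\Delta_{TY}$ by (1).

(4) By (3), the pair $(\alpha,\Phi)$ is in the lifting of
${\in}\cap(X\times PY)$, and this relation is contained in $Y\times PY$.
\end{proof}

By (1) and (2), an inclusion between composites of relations, functions and
their converses stays true if we replace each relation $R$ by $\Tb R$ and
each function $f$ by $Tf$. We call this \emph{lifting the inclusion}.

Applying (2) to $\Delta_Y\cmp\Delta_{Y'}=\Delta_{Y\cap Y'}$ gives
$TY\cap TY'=T(Y\cap Y')$. So for each $\alpha\in\Tom X$ there is a least
finite $Y\subseteq X$ with $\alpha\in TY$. This set is denoted by
$\Base(\alpha)$.

\section{Moss' coalgebraic logic}\label{s:logic}

We now recall the language and its interpretation, as given
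in~\cite[Section~5]{KKV}.

\begin{defi}
The set $\Lang$ of \emph{formulas} is generated by
\[
a::=\neg a\mid\bw\phi\mid\bv\phi\mid\nb\alpha
\qquad(\phi\in\Pom\Lang,\ \alpha\in\Tom\Lang).
\]
We write $\top$ for $\bw\varnothing$ and $\bot$ for $\bv\varnothing$. The
immediate subformulas of $\nb\alpha$ are the members of $\Base(\alpha)$,
and those of a Boolean compound are its arguments.
\end{defi}

Every formula has finitely many subformulas. Proposition letters need no
separate treatment, as they can be made part of the functor.

We regard $\bw$ and $\bv$ as functions $\Pom\Lang\to\Lang$. Every
$\Phi\in\Tom\Pom\Lang$ lies in $TPY$ for some finite $Y\subseteq\Lang$.
Therefore $\nb(T\bw)\Phi$ and $\nb(T\bv)\Phi$ are formulas, and by
Proposition~\ref{p:lift}(4) so is $\nb\alpha$ whenever
$\alpha\lift{\in}\Phi$.

\begin{defi}
In a coalgebra $\bbX=\langle X,\xi\colon X\to TX\rangle$, the relation
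${\Vdash}\subseteq X\times\Lang$ is given by the classical clauses for
$\neg$, $\bw$ and $\bv$, and by
\[
x\Vdash\nb\alpha\quad\text{iff}\quad\xi(x)\lift{\Vdash}\alpha.
\]
An \emph{inequality} $a\ineq b$ \emph{holds in} $\bbX$ if every state that
satisfies $a$ satisfies $b$. We write $a\models_T b$ if it holds in all
$T$-coalgebras.
\end{defi}

This is a proper recursion: by Proposition~\ref{p:lift}(3), the clause for
$\nb\alpha$ depends only on the restriction of $\Vdash$ to
$X\times\Base(\alpha)$.

\section{The derivation system}\label{s:system}

In this section we present the system $\nax$ of~\cite[Section~6]{KKV} and
state the theorem to be proved.

\begin{defi}
For $A\in\Pom\Tom\Lang$, let $B_A:=\bigcup_{\alpha\in A}\Base(\alpha)$. The
set of \emph{slim redistributions} of $A$ is
\[
\SRD(A):=\{\Phi\in TPB_A\mid\alpha\lift{\in}\Phi
\text{ for all }\alpha\in A\}.
\]
\end{defi}

\begin{defi}
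The system $\nax$ consists of a sound and complete set of axioms and rules
for Boolean inequalities, together with the rules
\begin{gather}
\frac{\{a\ineq b\mid(a,b)\in Z\}}{\nb\alpha\ineq\nb\beta}
\quad(\alpha,\beta)\in\Tb Z
\tag{$\nb1$}\\[1.5ex]
\frac{\{\nb(T\bw)\Phi\ineq b\mid\Phi\in\SRD(A)\}}
     {\bw\{\nb\alpha\mid\alpha\in A\}\ineq b}
\tag{$\nb2$}\\[1.5ex]
\frac{\{\nb\alpha\ineq b\mid\alpha\lift{\in}\Phi\}}
     {\nb(T\bv)\Phi\ineq b}
\tag{$\nb3$}
\end{gather}
where $\alpha,\beta\in\Tom\Lang$, $A\in\Pom\Tom\Lang$ and
$\Phi\in\Tom\Pom\Lang$. Derivations are well-founded trees, which may
branch infinitely. We write $\vdash_\nax a\ineq b$, or $a\der b$, if
$a\ineq b$ has a derivation.
\end{defi}

We shall use $(\nb1)$ in the form
\[
\alpha\lift{\der}\beta\quad\text{implies}\quad\nb\alpha\der\nb\beta.
\]
To obtain it, take $Z={\der}\cap(\Base(\alpha)\times\Base(\beta))$ and
apply Proposition~\ref{p:lift}(3).

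\begin{rem}
As in~\cite{KKV}, the choice of propositional basis is immaterial. We use
only that it is sound, and that it makes $\der$ a preorder whose quotient
is a Boolean algebra under the connectives. One may take the rules for
bounded distributive lattices with the axioms $c\wedge\neg c\ineq\bot$ and
$\top\ineq c\vee\neg c$. The sample basis tabulated
in~\cite[Section~6.1]{KKV} should be read as including the first of these
axioms, since its two negation rules alone remain sound when every $\neg c$
is interpreted as $\top$.
\end{rem}

\begin{thm}[Kupke, Kurz \& Venema]\label{t:main}
Let $T$ be a standard, weak pullback preserving set functor, and let
$a,b\in\Lang$. Then
\[
\vdash_\nax a\ineq b\quad\text{iff}\quad a\models_T b.
\]
\end{thm}

Note that $T$ need not be finitary, and need not send finite sets to finite
sets.

\section{Soundness and completeness}\label{s:proof}

\subsection{Soundness}
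The verification of the rules follows~\cite{KKV}. We carry it out directly
in a coalgebra.

\begin{prop}\label{p:sound}
If all premisses of a rule of $\nax$ hold in a coalgebra
$\bbX=\langle X,\xi\rangle$, then so does its conclusion.
\end{prop}

\begin{proof}
Only the modal rules need attention.

$(\nb1)$ The premisses say that ${\Vdash}\cmp Z\subseteq{\Vdash}$. Lifting
this inclusion, we see that $\xi(x)\lift{\Vdash}\alpha\lift{Z}\beta$
implies $\xi(x)\lift{\Vdash}\beta$.

$(\nb2)$ Suppose that $x\Vdash\nb\alpha$ for all $\alpha\in A$. Define
$t\colon X\to PB_A$ by $t(y):=\{c\in B_A\mid y\Vdash c\}$, and put
$\Phi:=(Tt)\xi(x)$. We have
\[
{\Vdash}\cap(X\times B_A)\;\subseteq\;t\cmp{\ni}
\qquad\text{and}\qquad
t\cmp\bw\;\subseteq\;{\Vdash}.
\]
Lifting the first inclusion and using Proposition~\ref{p:lift}(3) gives
$\alpha\lift{\in}\Phi$ for each $\alpha\in A$, so $\Phi\in\SRD(A)$. Lifting
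the second gives $x\Vdash\nb(T\bw)\Phi$. The premiss for $\Phi$ now yields
$x\Vdash b$.

$(\nb3)$ Suppose that $\xi(x)\lift{\Vdash}(T\bv)\Phi$. The clause for
disjunction gives ${\Vdash}\cmp\cv{\bv}\subseteq{\Vdash}\cmp{\in}$. Lifting
this, we find $\alpha$ with $\xi(x)\lift{\Vdash}\alpha\lift{\in}\Phi$. Then
$x\Vdash\nb\alpha$, and the premiss for $\alpha$ yields $x\Vdash b$.
\end{proof}

\subsection{A finite model}\label{ss:model}
Fix a finite set $\Sigma$ of formulas that is closed under subformulas, and
let $\Bool(\Sigma)$ be the set of Boolean combinations of its members.

\begin{defi}
Let $S$ be the finite set of those formulas
\[
s=\bw\bigl(\phi\cup\{\neg c\mid c\in\Sigma\setminus\phi\}\bigr),
\qquad\phi\subseteq\Sigma,
\]
for which $s\nder\bot$.
\end{defi}

Modulo interderivability, $\Bool(\Sigma)$ is a finite Boolean algebra
generated by $\Sigma$, and the members of $S$ represent its atoms. Hence,
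for $s\in S$, $c\in\Bool(\Sigma)$ and finite
$\phi\subseteq\Bool(\Sigma)$,
\begin{equation}\label{e:prime}
\begin{array}{lcl}
s\der\neg c&\text{iff}&s\nder c,\\
s\der\bw\phi&\text{iff}&s\der e\text{ for all }e\in\phi,\\
s\der\bv\phi&\text{iff}&s\der e\text{ for some }e\in\phi.
\end{array}
\end{equation}
Also, every element is the join of the atoms below it:
\begin{equation}\label{e:join}
c\;\der\;\bv\{r\in S\mid r\der c\}.
\end{equation}

The next lemma is the only place where the completeness proof uses the
modal rules.

\begin{lem}[Existence Lemma]\label{l:exist}
For each $s\in S$ there is a $\gamma\in TS$ such that, for all
$\nb\alpha\in\Sigma$,
\[
s\der\nb\alpha\quad\text{iff}\quad\gamma\lift{\der}\alpha.
\]
\end{lem}

\begin{proof}
Put
\[
A:=\{\alpha\mid\nb\alpha\in\Sigma,\ s\der\nb\alpha\}
\qquad\text{and}\qquad
d:=\bv\{\nb\beta\in\Sigma\mid s\nder\nb\beta\}.
\]
By~\eqref{e:prime}, $s$ entails $\bw\{\nb\alpha\mid\alpha\in A\}$ but not
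$d$. So $\bw\{\nb\alpha\mid\alpha\in A\}\nder d$, and by $(\nb2)$ there is
a $\Phi\in\SRD(A)$ with
\[
\nb(T\bw)\Phi\nder d.
\]
As $B_A\subseteq\Sigma$, we have $\Phi\in TP\Sigma$. Define
$u\colon P\Sigma\to PS$ by $u(\phi):=\{r\in S\mid r\der\bw\phi\}$, and put
$\Psi:=(Tu)\Phi\in TPS$. By~\eqref{e:join}, $\bw\phi\der\bv u(\phi)$ for
all $\phi\subseteq\Sigma$; that is,
$\cv{\bw}\cmp u\cmp\bv\subseteq{\der}$. Lifting this gives
$(T\bw)\Phi\lift{\der}(T\bv)\Psi$. By $(\nb1)$ and transitivity,
\[
\nb(T\bv)\Psi\nder d.
\]
By $(\nb3)$ there is a $\gamma\lift{\in}\Psi$ with
\[
\nb\gamma\nder d,
\]
and $\gamma\in TS$ by Proposition~\ref{p:lift}(4). We check that this
$\gamma$ works. Let $\nb\alpha\in\Sigma$.

If $s\der\nb\alpha$, then $\alpha\in A$, so $\alpha\lift{\in}\Phi$. Now
$r\in u(\phi)$ and $c\in\phi$ together imply $r\der c$; that is,
${\in}\cmp\cv{u}\cmp{\ni}\subseteq{\der}$. Lifting this, and using
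$\gamma\lift{\in}(Tu)\Phi$, we obtain $\gamma\lift{\der}\alpha$.

Conversely, if $\gamma\lift{\der}\alpha$, then $\nb\gamma\der\nb\alpha$ by
$(\nb1)$. Since $\nb\gamma\nder d$, the formula $\nb\alpha$ is not a
disjunct of $d$. This means that $s\der\nb\alpha$.
\end{proof}

Choose such a $\gamma$ for each $s\in S$ and call it $\sigma(s)$. This
defines a finite coalgebra $\bbS:=\langle S,\sigma\rangle$.

\begin{lem}[Truth Lemma]\label{l:truth}
For all $c\in\Sigma$ and $s\in S$, we have $s\Vdash c$ in $\bbS$ iff
$s\der c$.
\end{lem}

\begin{proof}
We use induction on $c$. The Boolean cases are given by~\eqref{e:prime}.
Let $c=\nb\alpha$. By the induction hypothesis, $\Vdash$ and $\der$ agree
on $S\times\Base(\alpha)$. By Proposition~\ref{p:lift}(3), their liftings
agree on $TS\times T\Base(\alpha)$. Hence
\[
s\Vdash\nb\alpha
\iff\sigma(s)\lift{\Vdash}\alpha
\iff\sigma(s)\lift{\der}\alpha
\iff s\der\nb\alpha,
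\]
where the last step is Lemma~\ref{l:exist}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Soundness follows from Proposition~\ref{p:sound} by induction on
derivations. For completeness, suppose that $a\nder b$, and let $\Sigma$ be
the set of subformulas of $a$ and of $b$. By~\eqref{e:join} there is an
$s\in S$ with $s\der a$ and $s\nder b$. By Lemma~\ref{l:truth}, this state
of $\bbS$ satisfies $a$ but not $b$.
\end{proof}

The countermodel has at most $2^{|\Sigma|}$ states, so we also recover the
finite model property of~\cite{BV}. Two variants of the theorem follow from
the same construction.

\begin{cor}\label{c:variants}\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be a finite set of inequalities. Then $a\ineq b$ is
derivable in $\nax$ with the members of $\Gamma$ as extra axioms iff it
holds in every coalgebra in which all members of $\Gamma$ hold.
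\item On the negation-free fragment of $\Lang$, the rules for bounded
distributive lattices together with $(\nb1)$--$(\nb3)$ are sound and
complete.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases soundness follows from Proposition~\ref{p:sound}.

(1) Section~\ref{ss:model} uses only that $\der$ is closed under the axioms
and rules of $\nax$, so we may read $\der$ as derivability from $\Gamma$.
Let $\Sigma$ also contain the subformulas of both sides of each member of
$\Gamma$. By Lemma~\ref{l:truth} and transitivity, the members of $\Gamma$
hold in $\bbS$, and we conclude as before.

(2) Replace $\Bool(\Sigma)$ by the closure of $\Sigma$ under $\bw$ and
$\bv$. Modulo interderivability this is a finite distributive lattice. Let
$S$ contain one representative of each of its (nonzero) join-irreducible
elements. These elements are join-prime and join-generate the lattice,
so~\eqref{e:join} and the last two lines of~\eqref{e:prime} hold. The proof
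of Lemma~\ref{l:exist} does not mention negation, and the rest of the
argument is unchanged.
\end{proof}

\section{Conclusions}\label{s:concl}

\subsection*{Summary of results}
We have reproved the soundness and completeness of $\nax$ under the
original hypotheses on the functor. The modal content of completeness is
Lemma~\ref{l:exist}, which uses $(\nb2)$ once, $(\nb3)$ once and $(\nb1)$
twice. The structural results of~\cite{KKV}, on presentations and on the
associated functor on Boolean algebras, have an interest of their own. We
neither use nor reprove them.

\subsection*{Related work}
Finite models made of atoms are a standard tool of modal logic; see Kozen
\& Parikh~\cite{KP} and the textbook~\cite{BRV}. Their coalgebraic use is
due to Schr\"oder~\cite{Schroeder} and, for Moss' logic, to Bergfeld \&
Venema~\cite{BV}, whose proof is the closest to ours in outline. The idea
of splitting a modal formula by $(\nb3)$ into nablas of atoms is taken
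from~\cite[Section~7.5]{KKV}, and is foreshadowed by the normal forms of
Fine~\cite{Fine}. Venema, Vickers \& Vosmaer~\cite{VVV} use the same three
principles, without negation, to obtain disjunctive normal forms in
powerlocales. Our contribution is the direct proof of Lemma~\ref{l:exist},
which takes the place of one-step completeness.

Completeness is also known for other calculi. B\'ilkov\'a, Palmigiano \&
Venema~\cite{BPV14} give cut-free sequent systems for Moss' logic, adding
the Boolean dual of $\nb$ in the two-sided case, and B\'ilkov\'a \&
Dost\'al~\cite{BD} extend this approach to a negation-free logic of ordered
coalgebras. For the power set functor, the negation-free fragment was
already axiomatized in~\cite{BPV08}. Kurz \& Leal~\cite{KL} give an
equational counterpart of Moss' logic.

\subsection*{Future research}
Our argument depends on weak pullback preservation through
Proposition~\ref{p:lift}(2). It would be interesting to know whether
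Lemma~\ref{l:exist} has an equally short analogue for cover modalities that
are based on other liftings of relations.

\end{document}
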